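\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\op}{\operatorname}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\quant}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ca}{\operatorname{Cal}}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title{On the determinant of quantized Hamiltonian diffeomorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

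\begin{abstract}
Charles expressed the determinant of a quantized Hamiltonian isotopy, in the semiclassical limit, through the Calabi morphism and the Shelukhin quasimorphism. We deduce his theorem from the two facts needed to state it: the description of the bottom of the spectrum of the Bochner Laplacian, and the momentum property of the scalar curvature. The argument consists of commuting differential operators, and uses no Bergman kernel asymptotics. The base complex structure need not be integrable.
\end{abstract}

\section{Introduction}

Geometric quantization turns a compact symplectic manifold into a Hilbert space once a complex structure has been chosen. A Hamiltonian diffeomorphism moves this structure, so it acts on the Hilbert space only if we have a way to come back. In \cite{Ch}, Charles came back by parallel transport along geodesics, and he found the quasimorphism of \cite{Sh} in the determinant of the resulting unitary map. The purpose of this note is to prove that result by elementary means.

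\subsection{The quantum maps}

Let $(M,\om)$ be a compact connected symplectic manifold of dimension $2n$, and $\mu=\om^n/n!$. Let $L\to M$ be a Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\om$. Denote by $\J$ the space of almost complex structures compatible with $\om$. Each $j\in\J$ gives a metric $\om(\cdot,j\cdot)$ with volume form $\mu$, and a Laplacian $\Delta_k(j)=\nabla^*\nabla$ on $\Ci(M,L^k)$. The quantum space $\quant_k(j)$ is the sum of its eigenspaces with eigenvalue less than $nk+\sqrt k$. We write $\Pi=\Pi_k(j)$ for the orthogonal projector onto $\quant_k(j)$. The construction rests on the following fact.

\begin{itemize}
\item[(A)] {\em Let $j$ vary in a smooth compact family. There is a constant $C$ such that, for $k$ large enough and all $j$ in the family,}
\begin{gather*}
\op{spec}(\Delta_k(j)-nk)\subset[-C,C]\cup[2k-C,\infty),\\
\dim\quant_k(j)=\int_M e^{kc_1(L)}\op{Todd}(M).
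\end{gather*}
\end{itemize}
This goes back to \cite{GuUr}. It is derived from the Lichnerowicz formula and the index theorem in \cite[Corollary 1.2]{MaMa1}, with $C$ controlled by the sup norms of the curvatures and of the covariant derivative of $j$; see also the introduction of \cite{MaMa2}. In particular,
\begin{gather}\label{eq:dim}
\dim\quant_k(j)=\Bigl(\frac{k}{2\pi}\Bigr)^n\Bigl(1+\frac{\lambda'}{k}+\bigo(k^{-2})\Bigr)\int_M\mu,
\qquad
\lambda'=\frac n2\,\frac{\int_M c_1(M)c_1(L)^{n-1}}{\int_M c_1(L)^n}.
\end{gather}
For large $k$, the projector $\Pi$ is a contour integral of the resolvent, so it has a smooth kernel which depends smoothly on $j$. A section $\psi$ of $\quant_k$ over a path of $\J$ is {\em parallel} if $\Pi\dot\psi=0$.

Fix $j_0\in\J$ and put $\Hilb_k=\quant_k(j_0)$. The compatible complex structures of $T_xM$ form a Siegel space, where two points are joined by exactly one geodesic. Taking these geodesics for all $x$ at once defines the {\em geodesics} of $\J$. Now let $\varphi$ be an automorphism of $L$ preserving the metric and the connection, and $\pi(\varphi)$ the underlying symplectomorphism. Push-forward by $\varphi$ maps $\Hilb_k$ onto $\quant_k(\pi(\varphi)_*j_0)$. Following it by parallel transport along the geodesic back to $j_0$, we obtain $\Psi_k(\varphi)\in\op{U}(\Hilb_k)$ for $k$ large.

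\subsection{The Calabi morphism and the Shelukhin quasimorphism}

As in \cite{Ch}, we set $\om(X_f,\cdot)=-df$ and $\{f,g\}=X_fg$. The Kostant--Souriau operators are
\begin{gather}\label{eq:KS}
K_k(f)=f+\frac1{ik}\nabla_{X_f},\qquad\text{and they satisfy}\qquad ik\,[K_k(f),K_k(g)]=K_k(\{f,g\}).
\end{gather}
Let $\ga=(\ga_t)_{t\in[0,1]}$ be a smooth path of automorphisms as above, with $\ga_0=\op{id}$. Its generating Hamiltonian $(H_t)$ is determined by $\dot V_t=-ikK_k(H_t)V_t$, where $V_t$ is the push-forward by $\ga_t$ on $\Ci(M,L^k)$. The Calabi morphism is
$$\ca(\ga)=\int_0^1\!\!\int_M H_t\,\mu\,dt .$$

A tangent vector to $\J$ at $j$ is a section $a$ of $\mathfrak{sp}(TM)$ anticommuting with $j$, and $\partial_a$ denotes the derivative in that direction. The flow of $X_f$ acts on $\J$ by push-forward, with velocity $\xi_f=-\mathcal L_{X_f}j$. The Hermitian scalar curvature is defined by $S(j)\om^n=n\rho\,\om^{n-1}$, where $i\rho$ is the curvature of the canonical bundle of $j$. Put
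$$\si(a,b)=\frac14\int_M\tr(jab)\,\mu,\qquad m(j,f)=\int_M S(j)f\,\mu .$$
The second fact is Donaldson's momentum identity \cite{Do}.
\begin{itemize}
\item[(B)] {\em For all $f\in\Ci(M,\R)$ and $b\in T_j\J$, we have $\partial_b\,m(\cdot,f)=\si(\xi_f,b)$.}
\end{itemize}
This is a tensor computation involving neither $L$ nor $k$. With the present constants, it is \cite[Theorem A]{GaSaTr} applied to the form $f\om^{n-1}/(n-1)!$.

Let $j_t=\pi(\ga_t)_*j_0$, let $(j_t^s)_{s\in[0,1]}$ be the geodesic from $j_0$ to $j_t$, and let $\overline H_t$ be $H_t$ minus its mean value. In the normalisation of \cite{Ch}, the Shelukhin quasimorphism is
\begin{gather}\label{eq:Sh}
\Sh_{j_0}([\pi(\ga)])=\int_{[0,1]^2}\si(\partial_sj_t^s,\partial_tj_t^s)\,ds\,dt+\int_0^1m(j_t,\overline H_t)\,dt .
\end{gather}
It is because of (B) that this depends only on the homotopy class of $\pi(\ga)$, cf.\ \cite{Sh}.

\subsection{The semiclassical result}

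\begin{theo}\label{theo:main}
Let $j_0\in\J$, let $\ga$ be a path as above, and denote by $v_k(\ga)$ the total change of a continuous argument of $\det\Psi_k(\ga_t)$, $t\in[0,1]$. Then
$$v_k(\ga)=-\Bigl(\frac{k}{2\pi}\Bigr)^n\Bigl((k+\lambda')\ca(\ga)+\tfrac12\Sh_{j_0}([\pi(\ga)])+\bigo(k^{-1})\Bigr).$$
\end{theo}

For integrable $j_0$, this is \cite[Theorem 1.1]{Ch}. The proof given there, the only earlier one we know of, uses three results in addition to (A) and (B). These are the asymptotics of the curvature of $\quant_k$, obtained by Foth and Uribe \cite{FoUr} from the microlocal structure of $\Pi$, the first two terms of the Bergman kernel expansion, and Tuynman's formula. We use none of them. They are replaced by two observations.

First, $\Delta_k(j)$ depends linearly on $j$, and its derivative is a commutator $[G,\Delta_k(j)]$ up to a relative error $k^{-1}$, for a differential operator $G$. The spectral gap transfers this property to $\Pi$, and the trace of the curvature becomes the trace of a commutator of differential operators against $\Pi$.

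Second, a function of mean zero is a sum of Poisson brackets. So the trace of the curvature determines the traces of the Kostant--Souriau operators, and no further asymptotic computation is needed.

Several ingredients have precedents. Lemma \ref{lem:exact} is the trace of the splitting made in \cite[Section 5]{Ch}. Proposition \ref{prop:curv} is the trace of the Foth--Uribe formula, and the commutator computation for a symplectic vector space is in Section 2.2 of the preprint version of \cite{FoUr}. Second order operators which move the complex structure are familiar from \cite{Hi}, \cite{AxDeWi} and, under the name of strain generators, from the theory of Hall viscosity \cite{ReRe}, \cite{BrGoRe}. Lemma \ref{lem:average} is one step of the classical averaging method. Parity in $k^{-1/2}$ plays a similar role in \cite{MaMa2}, where $S(j)$ is shown to be the second Bergman coefficient for every $j\in\J$. A counterpart of the momentum picture in formal deformation quantization is developed in \cite{La}.

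\subsection{Structure of the article}

Section \ref{sec:det} contains identities valid for each large $k$. All the analysis is in Section \ref{sec:curv}, where we estimate the trace of the curvature. Theorem \ref{theo:main} is deduced in Section \ref{sec:proof}.

\section{The determinant of $\Psi_k$}\label{sec:det}

We write $\Tr$ for the trace of finite rank operators. The quantum analogues of $\si$ and $m$ are
$$\si_k(a,b)=\frac1i\Tr\bigl(\Pi\,[\partial_a\Pi,\partial_b\Pi]\bigr),\qquad m_k(j,f)=k\Tr\bigl(K_k(f)\Pi\bigr).$$
In these terms, $-v_k(\ga)$ has the same shape as \eqref{eq:Sh}.

\begin{lemma}\label{lem:exact}
We have
$$-v_k(\ga)=\int_{[0,1]^2}\si_k(\partial_sj_t^s,\partial_tj_t^s)\,ds\,dt+\int_0^1m_k(j_t,H_t)\,dt .$$
\end{lemma}

\begin{proof}
Let $u(s,t):\Hilb_k\to\quant_k(j_t^s)\subset L^2(M,L^k)$ be the parallel transport in the variable $s$. So $u^*u=1$, $uu^*=\Pi$ and $u^*\partial_su=0$. By definition, $U_t=\Psi_k(\ga_t)$ satisfies $V_t|_{\Hilb_k}=u(1,t)U_t$. Differentiating, we get
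\begin{gather}\label{eq:logder}
\dot U_tU_t^{-1}=-ik\,u^*K_k(H_t)u-u^*\partial_tu\qquad\text{at }s=1 .
\end{gather}
From $u=\Pi u$ we have $(1-\Pi)\,du=(d\Pi)u$. Together with $u^*\partial_su=0$, this gives
$$\partial_s\Tr(u^*\partial_tu)=\Tr(\partial_su^*\,\partial_tu-\partial_tu^*\,\partial_su)=i\si_k(\partial_sj_t^s,\partial_tj_t^s).$$
Since $\partial_tu=0$ at $s=0$, we conclude by inserting \eqref{eq:logder} in $v_k(\ga)=\frac1i\int_0^1\Tr(\dot U_tU_t^{-1})\,dt$.
\end{proof}

For differential operators $G$ and $G'$, we have $\Pi[G,\Pi][G',\Pi]\Pi=-\Pi G(1-\Pi)G'\Pi$. Antisymmetrising and using $\Tr[\Pi G\Pi,\Pi G'\Pi]=0$, we obtain
\begin{gather}\label{eq:comm}
\Tr\bigl(\Pi\,\bigl[[G,\Pi],[G',\Pi]\bigr]\bigr)=-\Tr\bigl([G,G']\,\Pi\bigr).
\end{gather}

\begin{lemma}\label{lem:moment}
For all $f,g\in\Ci(M,\R)$,
$$m_k(j,\{f,g\})=-\si_k(\xi_f,\xi_g),\qquad m(j,\{f,g\})=-\si(\xi_f,\xi_g).$$
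\end{lemma}

\begin{proof}
Push-forward intertwines the Laplacians, so $\partial_{\xi_f}\Pi=[-ikK_k(f),\Pi]$. The first equality then follows from \eqref{eq:comm} and \eqref{eq:KS}. For the second, take $b=\xi_g$ in (B) and use that $m(\phi_*j,f)=m(j,f\circ\phi)$ for any symplectomorphism $\phi$.
\end{proof}

\section{The curvature of the quantum bundle}\label{sec:curv}

From now on, $j$ depends smoothly on a parameter in $[0,1]^2$. All functions, vector fields and tensors are independent of $k$ and may depend smoothly on this parameter. All estimates are uniform in it. We will prove the following.

\begin{prop}\label{prop:curv}
For $a,b\in T_j\J$, let $\chi=\frac18\tr(jab)\in\Ci(M,\R)$. Then
$$\si_k(a,b)=\Tr(\chi\Pi)+\bigo(k^{n-1}).$$
\end{prop}

\subsection{An algebra of differential operators}

Set $h=k^{-1/2}$ and, for a complex vector field $X$, let $D_X=h\nabla_X$ act on $\Ci(M,L^k)$. Then
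\begin{gather}\label{eq:rel}
\begin{gathered}
{}[D_X,D_Y]=-i\om(X,Y)+hD_{[X,Y]},\\
{}[D_X,f]=h\,Xf,\qquad D_X^*=-D_{\overline X}-h\op{div}_\mu\overline X .
\end{gathered}
\end{gather}
Let $\D$ be the space of finite sums of monomials
$$h^rfD_{X_1}\cdots D_{X_\ell},\qquad r,\ell\geqslant0 .$$
We call $\ell$ the {\em length} of the monomial. By \eqref{eq:rel}, $\D$ is an algebra stable under adjoints. We write $P\equiv P'$ when $P-P'$ lies in the ideal $h\D$.

In a local frame of $L$ with connection form $\alpha$, we have $D_X=hX+h^{-1}\alpha(X)$. So the elements of $\D$ are locally Laurent polynomials in $h$, and it makes sense to call them {\em even} or {\em odd}. The monomial above has the parity of $r+\ell$.

We identify the symmetric square of $TM\otimes\C$ with $\mathfrak{sp}(TM)\otimes\C$ by
$$(X\cdot Y)(Z)=\om(X,Z)Y+\om(Y,Z)X .$$
For $A\in\mathfrak{sp}(TM)\otimes\C$, we then have
\begin{gather}\label{eq:ad}
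[A,X\cdot Y]=AX\cdot Y+X\cdot AY .
\end{gather}
Any section of $\mathfrak{sp}(TM)\otimes\C$ is a finite sum of products $X\cdot Y$. Define a linear map $\Op$ from these sections to the even elements of $\D$ by
$$\Op(X\cdot Y)=-\tfrac i2\bigl(D_{\overline X}^*D_Y+D_{\overline Y}^*D_X\bigr)\equiv\tfrac i2\bigl(D_XD_Y+D_YD_X\bigr).$$
This is well defined, because $\langle D_{\overline X}^*D_Y\psi,\psi'\rangle=h^2\int_M(\nabla_Y\psi,\nabla_{\overline X}\psi')\,\mu$ and the integrand is tensorial in $X$ and $Y$. Note that $\Op$ does not involve $j$, and that $\Op(A)$ is skew-adjoint when $A$ is real. We have
\begin{gather}\label{eq:Op}
[\Op(A),D_X]\equiv D_{AX},\qquad[\Op(A),\Op(A')]\equiv\Op([A,A']).
\end{gather}
The first relation comes from \eqref{eq:rel}. The second follows from the first, the Leibniz rule and \eqref{eq:ad}.

In a local orthonormal frame $(e_\nu)$, we have $j=-\frac12\sum e_\nu\cdot e_\nu$. Hence $\Op(j)=\frac i2h^2\Delta_k(j)$. We set
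\begin{gather}\label{eq:B}
B=\frac1{2k}\bigl(\Delta_k(j)-nk\bigr)=-i\Op(j)-\frac n2 .
\end{gather}
This operator commutes with $\Pi$. By (A), for $k$ large,
\begin{gather}\label{eq:gap}
\|B\Pi\|=\bigo(h^2),\qquad\|B\psi\|\geqslant\tfrac12\|\psi\|\quad\text{for smooth }\psi\perp\quant_k(j).
\end{gather}

\subsection{Two estimates}

\begin{lemma}\label{lem:bound}
For any $P\in\D$, we have $\|P\Pi\|=\bigo(1)$. For any vector field $Z$ of type $(1,0)$, we have $\|D_{\overline Z}\Pi\|=\bigo(h)$.
\end{lemma}

\begin{proof}
Fix finitely many vector fields $X_\nu$ spanning $TM$. Let $c_\ell$ be the maximum of $\|w\Pi\|$ over the products $w$ of at most $\ell$ operators $D_{X_\nu}$, so that $c_0=1$. By \eqref{eq:rel}, $\|P\Pi\|=\bigo(c_\ell)$ whenever $P$ is a sum of monomials of length at most $\ell$. For such a product $w$ and a unit vector $\psi\in\quant_k(j)$,
\begin{align*}
\|D_{X_\nu}w\psi\|^2&\leqslant C\,\langle h^2\Delta_kw\psi,w\psi\rangle\\
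&=C\,\bigl\langle w(2B+n)\psi+2[B,w]\psi,\,w\psi\bigr\rangle\leqslant C'c_{\ell+1}c_\ell .
\end{align*}
Here we used that $(2B+n)\psi$ is a bounded vector of $\quant_k(j)$ and that, by \eqref{eq:rel}, $[B,w]$ is a sum of monomials of length at most $\ell+1$. Thus $c_{\ell+1}^2=\bigo(c_{\ell+1}c_\ell)$, and $c_\ell=\bigo(1)$ by induction.

Next, Stokes' formula applied to $(\nabla\psi,\psi)\wedge\om^{n-1}$ gives, for any smooth section $\psi$,
$$\|\nabla^{1,0}\psi\|^2-\|\nabla^{0,1}\psi\|^2=\int_Mi\,\nabla\psi\wedge\overline{\nabla\psi}\wedge\frac{\om^{n-1}}{(n-1)!}=nk\|\psi\|^2 .$$
So $h^2\|\nabla^{0,1}\psi\|^2=\langle B\psi,\psi\rangle$, and the second claim follows from \eqref{eq:gap}.
\end{proof}

The next lemma turns errors of order $h$ into errors of order $h^2=k^{-1}$.

\begin{lemma}\label{lem:average}
Let $P\in\D$ be even with $P\equiv0$. Then $P=[G,B]+h^2R$, where $G,R\in\D$, $G$ is even and $G\equiv0$. Consequently $\Tr(P\Pi)=\bigo(k^{n-1})$.
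\end{lemma}

\begin{proof}
$P$ is a sum of monomials with $r\geqslant1$ and $r+\ell$ even. So modulo $h^2\D$, it is a sum of terms $hw$, where $w=D_{X_1}\cdots D_{X_\ell}$, the length $\ell$ is odd, and each $X_\nu$ has type $(1,0)$ or $(0,1)$. By \eqref{eq:Op} and \eqref{eq:B}, $[B,D_{X_\nu}]\equiv\pm D_{X_\nu}$. Therefore $[B,w]\equiv qw$, where $q$ is an odd integer and in particular nonzero. So $hw=[-hw/q,B]$ modulo $h^2\D$, and we let $G$ be the sum of the terms $-hw/q$.

Finally, $\Tr([G,B]\Pi)=0$ because $B$ commutes with $\Pi$, and $\Tr(R\Pi)=\bigo(k^n)$ by Lemma \ref{lem:bound} and \eqref{eq:dim}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:curv}}

{\em The derivative of $B$.} The section $ja=\frac12[j,a]$ belongs to $\mathfrak{sp}(TM)$, and $a=[\frac12ja,j]$. So by \eqref{eq:B} and \eqref{eq:Op},
$$\partial_aB=-i\Op(a)\equiv[\Op(\tfrac12ja),B].$$
Both sides are even. Lemma \ref{lem:average}, applied to their difference, provides an even $G_a\in\D$ and an $R_a\in\D$ such that
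\begin{gather}\label{eq:dB}
\partial_aB=[G_a,B]+h^2R_a,\qquad G_a\equiv\Op(\tfrac12ja).
\end{gather}
Taking the self-adjoint part of the first equation, we may assume that $G_a$ is skew-adjoint.

\medskip\noindent
{\em The derivative of $\Pi$.} Consider the derivation $\delta=\partial_a-[G_a,\cdot\,]$. The operator $\delta\Pi$ is self-adjoint. Put $F=(\delta\Pi)\Pi$. Applying $\delta$ to $\Pi^2=\Pi$ shows that $\delta\Pi=F+F^*$ and $\Pi F=0$. Applying $\delta$ to $[B,\Pi]=0$, multiplying on the right by $\Pi$ and using \eqref{eq:dB}, we get
$$BF=FB\Pi-h^2(1-\Pi)R_a\Pi .$$
By \eqref{eq:gap} and Lemma \ref{lem:bound}, it follows that $\frac12\|F\|\leqslant Ch^2\|F\|+Ch^2$. Hence, in operator norm,
\begin{gather}\label{eq:dPi}
\partial_a\Pi=[G_a,\Pi]+\bigo(k^{-1}).
\end{gather}
Moreover $[G_a,\Pi]=G_a\Pi+(G_a\Pi)^*$ is $\bigo(1)$ by Lemma \ref{lem:bound}. The same holds for $b$. As $\Pi$ has rank $\bigo(k^n)$, equations \eqref{eq:dPi} and \eqref{eq:comm} give
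\begin{gather}\label{eq:sigmak}
\si_k(a,b)=\Tr\bigl(i[G_a,G_b]\,\Pi\bigr)+\bigo(k^{n-1}).
\end{gather}

\medskip\noindent
{\em The commutator.} Since $[ja,jb]=[a,b]$, we have $[G_a,G_b]\equiv\frac14\Op([a,b])$ by \eqref{eq:Op}. The section $[a,b]$ commutes with $j$. So by \eqref{eq:ad}, it is a finite sum $\sum Z_\nu\cdot\overline W_\nu$ with $Z_\nu$, $W_\nu$ of type $(1,0)$. For each term, \eqref{eq:rel} and the definition of the product give
$$i\Op(Z\cdot\overline W)\equiv D_{\overline Z}^*D_{\overline W}-\tfrac i2\om(Z,\overline W),\qquad\tr\bigl(j\,(Z\cdot\overline W)\bigr)=-2i\om(Z,\overline W).$$
Summing, and using $\tr(j[a,b])=2\tr(jab)=16\chi$, we obtain
$$i[G_a,G_b]\equiv\chi+\tfrac14\sum_\nu D_{\overline Z_\nu}^*D_{\overline W_\nu}.$$
Both sides are even, so by Lemma \ref{lem:average} we may substitute the right-hand side in \eqref{eq:sigmak}. By Lemma \ref{lem:bound},
$$\Tr(D_{\overline Z}^*D_{\overline W}\Pi)=\Tr\bigl((D_{\overline Z}\Pi)^*D_{\overline W}\Pi\bigr)=\bigo(k^{n-1}),$$
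and only $\Tr(\chi\Pi)$ remains. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We keep the conventions of Section \ref{sec:curv} on parameters. The following lemma is classical.

\begin{lemma}\label{lem:brackets}
A function $f\in\Ci(M,\R)$ of mean zero is a finite sum $\sum\{x_\nu,g_\nu\}$, where the functions $x_\nu$ are fixed and the $g_\nu$ depend smoothly on the parameter.
\end{lemma}

\begin{proof}
Since $M$ is connected, the Green operator of the metric $\om(\cdot,j_0\cdot)$ yields a gradient vector field $Y$ with $\op{div}_\mu Y=f$. Let $(x_\nu)$ be an embedding of $M$ into some $\R^d$. The fields $X_{x_\nu}$ span $TM$, so they define a surjective bundle map $M\times\R^d\to TM$. With a fixed right inverse of this map, write $Y=\sum g_\nu X_{x_\nu}$. The $X_{x_\nu}$ being divergence free, $f=\sum X_{x_\nu}g_\nu$.
\end{proof}

Let $f$ have mean zero. By Lemmas \ref{lem:brackets} and \ref{lem:moment},
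\begin{gather}\label{eq:transfer}
m_k(j,f)=-\sum_\nu\si_k(\xi_{x_\nu},\xi_{g_\nu}),\qquad m(j,f)=-\sum_\nu\si(\xi_{x_\nu},\xi_{g_\nu}).
\end{gather}
Proposition \ref{prop:curv} implies $\si_k(a,b)=\bigo(k^n)$. So \eqref{eq:transfer} gives $m_k(j,f)=\bigo(k^n)$, that is, $\Tr(K_k(f)\Pi)=\bigo(k^{n-1})$. Lemma \ref{lem:average} applies to $K_k(f)-f=-ihD_{X_f}$, so $\Tr(f\Pi)=\bigo(k^{n-1})$ as well. Constant functions are handled by \eqref{eq:dim}. Hence, for every $g\in\Ci(M,\R)$,
$$\Tr(g\Pi)=\Bigl(\frac k{2\pi}\Bigr)^n\int_Mg\,\mu+\bigo(k^{n-1}).$$
Taking $g=\chi$, Proposition \ref{prop:curv} becomes
\begin{gather}\label{eq:final1}
\si_k(a,b)=\frac12\Bigl(\frac k{2\pi}\Bigr)^n\si(a,b)+\bigo(k^{n-1}).
\end{gather}
Inserting this in \eqref{eq:transfer}, we find that $m_k(j,f)=\frac12(\frac k{2\pi})^nm(j,f)+\bigo(k^{n-1})$ when $f$ has mean zero. For a constant $c$, we have $m_k(j,c)=ck\dim\quant_k(j)$. So by \eqref{eq:dim},
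\begin{gather}\label{eq:final2}
m_k(j_t,H_t)=\Bigl(\frac k{2\pi}\Bigr)^n\Bigl((k+\lambda')\int_MH_t\,\mu+\tfrac12m(j_t,\overline H_t)\Bigr)+\bigo(k^{n-1}).
\end{gather}
Estimate \eqref{eq:final1} is uniform over the family $(j_t^s)$, and \eqref{eq:final2} is uniform in $t$. Substituting both in Lemma \ref{lem:exact} and comparing with \eqref{eq:Sh} proves Theorem \ref{theo:main}. \qed

\end{document}
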